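# Acceptability range, maximum mass and radial stability of Chaplygin stars in Buchdahl spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study anisotropic compact stars with the Buchdahl potential and the Chaplygin equation of state $p_r=A\rho-B/\rho^{\alpha}$, $0\le\alpha\le1$. For $\alpha=1$, $1/4\le A\le1/2$ and $CR^2\le1/2$, we prove that the causality, cracking and energy conditions hold throughout the star exactly when its compactness lies between two explicit values. We find the greatest acceptable compactness at every density contrast up to 4, and the sharp maximum mass $M\simeq0.1135\,\rho_s^{-1/2}$ of the whole family, where $\rho_s$ is the surface density. For $\alpha=1$ the supremum of $M/R$ lies between $0.4405$ and $0.441$. We also prove radial stability from the pulsation equation under two stress laws, in both cases including stars with a photon sphere.

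**Key words:** Buchdahl metric; Chaplygin equation of state; Compact stars; General Relativity.

## 1 Introduction

### 1.1 Overview

An exact solution of Einstein's field equations can describe a star only if it passes several physical tests, and few known solutions do [1]. These tests are usually carried out by plotting a few examples. Such plots cannot tell which members of a family are acceptable, or how massive and compact they can be.

### 1.2 Modeling anisotropic compact stars

Bowers and Liang [2] showed that unequal radial and tangential pressures change the limits on mass and redshift. Herrera [3] introduced the notion of cracking, and Abreu et al. [4] expressed its absence through the two sound speeds. Ivanov [5] showed that many of the usual tests follow from a few of them. Under the dominant energy condition, Andréasson's bound [6] gives $M/R\le24/49$, in place of Buchdahl's isotropic value $4/9$ [7].

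### 1.3 EoS method

A common procedure is to prescribe one metric potential and an equation of state (EoS) for the radial pressure. The Buchdahl potential [7] is a frequent choice, since it contains the Vaidya–Tikekar [8] and Finch–Skea [9] geometries. Sharma et al. [10] obtained maximum masses of isotropic stars in the former.

### 1.4 Chaplygin EoS in Buchdahl spacetime

Prasad, Kumar and Sarkar [11] solved the field equations for this potential with $p_r=\beta_1\rho+\beta_2/\rho$. They examined three stars graphically, all with $M/R<0.13$. Bhattacharjee and Chattopadhyay [12] took the Buchdahl-I metric with a general exponent and computed maximum masses numerically.

Deshpande and Pandya [13] treated the cases $K=2$ and $K\to\infty$ of the potential. They gave a surface test for the sign of $p_t$ and computed radial modes under several stress laws. For their Chaplygin Finch–Skea sequence, stability ends while $p_t(R)$ is still negative. To our knowledge, neither the acceptable range of the full family nor its sharp limits have been established.

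### 1.5 Our work

We obtain these results analytically. The main observation is that $e^{-\lambda}$ is linear in $s=1/(1+Cr^2)$. The tests on the sound speeds then become convexity statements in $s$, which carry the surface conditions into the interior.

Secs. 2–4 give the solution and its surface values. Sec. 5 establishes the acceptable range, the limits on compactness and mass, and radial stability. Sec. 6 concludes. All decimals are evaluations of the displayed formulas.

## 2 Field equation

With $G=c=1$, consider

$$ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2).$$

For density $\rho$ and pressures $p_r,p_t$, the field equations are

$$e^{-\lambda}=1-\frac{2m}{r},\qquad m'=4\pi r^2\rho,\qquad \nu'=\frac{2(m+4\pi r^3p_r)}{r(r-2m)},\tag{1}$$

$$\Delta\equiv p_t-p_r=\frac r2p_r'+\frac r4(\rho+p_r)\nu'.\tag{2}$$

We use the EoS

$$p_r=f(\rho)=A\rho-\frac{B}{\rho^{\alpha}},\qquad A,B>0,\quad 0\le\alpha\le1.\tag{3}$$

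The model of [11] has $\alpha=1$, $A=\beta_1$ and $B=-\beta_2$. A prime means $d/dr$, except that $f'=df/d\rho$.

## 3 Solution of the model for anisotropic stars

The Buchdahl potential is

$$e^{\lambda}=\frac{K(1+Cr^2)}{K+Cr^2},\qquad C>0,\quad \kappa\equiv\frac{K-1}{K}>0.$$

Put $s=1/(1+Cr^2)$, so that the centre is $s=1$. A dot denotes $d/ds$. Define

$$Z=e^{-\lambda}=1-\kappa(1-s),\qquad v=1+2s,\qquad d=sv,\qquad \dot d=1+4s.$$

Eqs. (1) and (2) give $8\pi(\rho,p_r,p_t,\Delta)=\kappa C\,(d,P,T,D)$, where $T=P+D$ and

$$D=-s(1-s)\dot P+\frac{1-Z}{4Z}\,\frac{(d+P)(s+P)}{s},\qquad \dot\nu=-\frac{\kappa(s+P)}{2s^2Z}.\tag{4}$$

For $\alpha=1$ these functions are rational, so $\nu$ is elementary. The squared sound speeds are $V_r^2=\dot P/\dot d$ and $V_t^2=\dot T/\dot d$. As in [4,5,11], $V_t^2$ is the ratio of the equilibrium gradients.

## 4 Junction conditions

Matching to the Schwarzschild exterior at $r=R$ requires $p_r(R)=0$ and $e^{\nu(R)}=Z_R=1-2M/R>0$. We write

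$$S=\frac1{1+CR^2},\qquad u=\frac{2M}{R}=\kappa(1-S),\qquad \eta=\frac{u}{1-u}.$$

The density contrast is $\rho_c/\rho_s=3/d(S)$, and $B=A\rho_s^{1+\alpha}$. With $t=(\rho_s/\rho)^{1+\alpha}$ we have

$$P=Ad(1-t),\qquad V_r^2=A(1+\alpha t)\le c\equiv A(1+\alpha).$$

From here on, $c$ denotes this surface value of $V_r^2$. Up to scale, a star is fixed by $(A,\alpha,S,\eta)$.

Introduce the functions

$$h=\frac{(1-s)\dot d}{v},\qquad j=1+s-\frac{2s(1-s)}{v\dot d}=1+\Big(2-\frac3{v^2}\Big)\frac d{\dot d}.$$

Since $\dot h=3/v^2-2$, the function $h$ is concave and decreases for $s\ge1/8$. Also $h\ge1$ only for $s\le1/4$. The function $j$ is positive, and

$$0<\dot j\le1+\frac{3}{2\dot d}+\frac1{\dot d^{\,2}}\qquad(s\ge1/8).\tag{5}$$

In surface formulas, all these functions are evaluated at $S$. There $P=0$, $\dot P=c\dot d$ and $\ddot P=c(4-\alpha\dot d^{\,2}/d)$. Hence (4) gives

$$\frac{p_t(R)}{\rho_s}=\frac\eta4-ch,\tag{6}$$

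$$V\equiv V_t^2(R)=c\,[\,j-(1-\alpha)h\,]+\frac{1+2c+2cS}{4}\,\eta-\frac{S}{4h}\,\eta(1+\eta).\tag{7}$$

Eq. (6) is the surface identity of [13]. For $\alpha=1$, eq. (7) can also be written as

$$\kappa=\frac{\dot d}{d}\Big[4(cj-V)Z_R^2+(1+2c+2cS)Z_R(1-Z_R)\Big].\tag{8}$$

## 5 Physical acceptability and stability conditions

### 5.1 Energy conditions

We call a star **acceptable** if

$$0\le V_t^2\le V_r^2\le1\ \text{ throughout},\qquad p_t(R)\le\rho_s.\tag{9}$$

The first chain combines causality with the no-cracking condition [4]. It makes both pressures decrease outwards and $\rho-p_t$ non-decreasing inwards. It also gives $\Delta\ge0$, because $\Delta(0)=0$.

Therefore $0\le p_r\le p_t\le\rho$, and the null, weak, strong and dominant energy conditions all hold. We do not impose the further condition $\rho\ge p_r+2p_t$. At the surface, (9) requires

$$c\le1,\qquad 0\le V\le c,\qquad \eta\le4+4ch.\tag{10}$$

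The three examples of [11] are not acceptable. For their parameters, (6) gives $p_t(R)/\rho_s\simeq-0.009$, $-0.136$ and $-0.130$. The last term of eq. (18) in [11] lacks the factor $e^{-\lambda}/8\pi$ required by eq. (12) there, and so overstates the anisotropy.

### 5.2 Causality and cracking conditions

Let $\alpha=1$ in this subsection. Since $Z$ is linear in $s$,

$$\frac{d}{ds}(Z^2\dot D)=Z\Phi,\qquad \frac{d}{ds}(Z^2\dot T)=Z\Theta,\qquad \Phi\equiv\frac{d^2(ZD)}{ds^2},\quad \Theta\equiv\frac{d^2(ZT)}{ds^2}.\tag{11}$$

Insert $P=A(d-d(S)^2/d)$ in (4) and use $1/d=1/s-2/v$. After differentiating, put $d(S)^2=td^2$. This gives

$$\Phi/A=24s-6-g_1t+\kappa\,[\,6-45s+36s^2+g_2t+\Psi\,],\tag{12}$$

$$\Theta/A=24s-2-g_3t+\kappa\,[\,4-33s+36s^2+g_4t+\Psi\,],\tag{13}$$

where

$$\Psi=\frac{1-6s}{2A}+A\Big(\frac32-12s^2-at+bt^2\Big),\qquad a=\frac{v^2}{s},\qquad b=\frac3s+\frac{33}2+20s-20s^2,$$

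$$g_1=\frac2s+34-8s-\frac{44}v+\frac{18}{v^2},\qquad g_2=\frac1s+\frac{89}2-23s-\frac{135}{2v}+\frac{27}{v^2},$$

$$g_3=g_1+12+\frac2d,\qquad g_4=g_2+14-4s+\frac{2(1-s)}d.$$

We need two ranges of parameters:

- **Range I:** $1/4\le A\le1/2$, $S\ge2/3$, $\kappa\ge1.8$, $u\le4/5$.
- **Range II:** $A=1/2$, $S\ge0.41$, $\kappa\ge1.49$, $u\le8/9$.

**Lemma 1.** *In both ranges, $\Theta\ge0$ on $[S,1]$.*

*Proof.* Expression (13) is concave in $A$. It therefore suffices to treat Range II, and Range I with $A=1/4$.

The following four expressions are non-negative on $[0.41,1]$:

$$sv^2(34-6s-g_3)=(1-s)(-4-2s+32s^2-8s^3),$$

$$sv^2(g_4-28+15s)=(1-s)(3-s-26s^2+48s^3),$$

$$s(15+3s-2a)=(1-s)(5s-2),\qquad s(2b-70+31s)=(1-s)(5s-2)(8s-3).$$

Indeed, both cubics are positive at $0.41$ and increase on this interval. With $\varepsilon=1/\kappa$ we obtain $\Theta/(A\kappa)\ge\varepsilon X+\Omega$, where $X=24s-2-(34-6s)t$ and

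$$\Omega=5.75-39s+30s^2+(24.25-15.75s)t+(17.5-7.75s)t^2\qquad(A=\tfrac12),$$

$$\Omega=6.375-45s+33s^2+(26.125-15.375s)t+(8.75-3.875s)t^2\qquad(A=\tfrac14).$$

Using $t^2\ge2t_0t-t_0^2$, with $t_0=0.4,\ 0.2,\ 0.5$ respectively, gives the lower bounds

$$\Omega_1=2.95-37.76s+30s^2+(38.25-21.95s)t\qquad(A=\tfrac12),$$

$$\Omega_2=5.05-38.69s+30s^2+(31.25-18.85s)t\qquad(A=\tfrac12),$$

$$\Omega_3=4.18-44.04s+33s^2+(34.87-19.25s)t\qquad(A=\tfrac14).$$

Each $\varepsilon X+\Omega_i$ is bilinear in $(\varepsilon,t)$, so on a rectangle it is enough to check the corners. Also, $s\dot d/d\le5/3$ implies

$$S\le t^{3/10}s.\tag{14}$$

There are four cases.

1. $A=1/2$, $t\ge0.4$. We use $\Omega_1$ and $0\le\varepsilon\le0.68$.
2. $A=1/2$, $t\le0.4$. By (14), $S\le0.76s$. Hence $s>0.53$ and $\varepsilon=(1-S)/u\ge\varepsilon_0\equiv1.125-0.855s$. We use $\Omega_2$ and $\varepsilon_0\le\varepsilon\le0.68$.
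3. $A=1/4$, $t\ge0.55$. We use $\Omega_3$ and $0\le\varepsilon\le0.56$.
4. $A=1/4$, $t\le0.55$. This is treated after Table 1.

In cases 1 and 3 the corner $(0,1)$ needs no check, because $\Omega_i$ increases with $t$.

**Table 1.** Corner values of $\varepsilon X+\Omega_i$. Starred entries are positive for $s>0.53$. All the others have negative discriminant.

| Case | $(\varepsilon,t)$ | Value |
|---|---|---|
| 1 | $(0,\,0.4)$ | $18.25-46.54s+30s^2$ |
| 1 | $(0.68,\,0.4)$ | $7.642-28.588s+30s^2$ |
| 1 | $(0.68,\,1)$ | $16.72-39.31s+30s^2$ |
| 2 | $(0.68,\,0)$ | $3.69-22.37s+30s^2$ (∗) |
| 2 | $(0.68,\,0.4)$ | $6.942-28.278s+30s^2$ |
| 2 | $(\varepsilon_0,\,0)$ | $2.8-9.98s+9.48s^2$ |
| 2 | $(\varepsilon_0,\,0.4)$ | $-3.192s+7.428s^2$ (∗) |
| 3 | $(0,\,0.55)$ | $23.3585-54.6275s+33s^2$ |
| 3 | $(0.56,\,0.55)$ | $11.7665-39.3395s+33s^2$ |
| 3 | $(0.56,\,1)$ | $18.89-46.49s+33s^2$ |

In case 4, (14) gives $S\le0.836s$. Hence $s>0.79$, $X>0$ and $\varepsilon\ge1.25-1.045s$. Moreover,

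$$t\ge(14/9)^2/d^2\ge1.16-0.9s,$$

by convexity of $1/d^2$ and its tangent at $s=1$. At $t=0.55$ both $X$ and $\Omega_3$ are positive. At the lower bounds of $t$ and $\varepsilon$,

$$\varepsilon X+\Omega_3=-7.1708+22.5018s-20.7552s^2+5.643s^3.$$

This cubic is concave on $[0.79,1]$ and exceeds $0.2$ at both ends. ∎

**Lemma 2.** *In Range I, $\Phi\le0$. In Range II, $\Phi\le t\,[\,1.6-\tfrac14\kappa b(1-t)\,]$.*

*Proof.* Regard $t$ as an independent variable in (12). Then

$$\Phi(s,t)=t\,\Phi(s,1)+(1-t)\Phi(s,0)-\kappa A^2b\,t(1-t).\tag{15}$$

At $t=0$ the coefficient of $\kappa$ is negative on $[0.4,1]$, so we may lower $\kappa$ to $1.4$. The resulting function is convex in $s$. Its values at $s=0.4$ and $s=1$ are

$$-0.98-5.136A-0.588A^2\qquad\text{and}\qquad-3.5+13.8A-14.7A^2.$$

Both are negative, so $\Phi(s,0)<0$.

At $t=1$ we have $\Psi=(1-6s)/(2A)+2A(1-s)\dot d^{\,2}/s$, which increases with $A$. Taking $A=1/2$ gives $\Phi(s,1)/A\le\kappa\gamma_1-\gamma_0$, where

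$$sv^2\gamma_0=2+22s+48s^2+32s^3-128s^4,$$

$$sv^2\gamma_1=2+26s+41s^2-10s^3-184s^4+80s^5.$$

Now

$$v^2(\gamma_0-\gamma_1)=-4+7s+42s^2+56s^3-80s^4\ge-4+7s+18s^2>0\qquad(0.4\le s\le1).$$

Thus $\Phi(s,1)<0$ wherever $\gamma_1\le0$. Where $\gamma_1>0$, we use $\kappa\le u/(1-s)$ together with

$$sv^2[5(1-s)\gamma_0-4\gamma_1]=2-4s-34s^2-40s^3-64s^4+320s^5,$$

$$sv^2[9(1-s)(\gamma_0+3.2)-8\gamma_1]=2+0.8s-7.6s^2-64s^3-83.2s^4+512s^5.$$

The first quintic exceeds $1.8$ at $s=2/3$, and the second exceeds $0.2$ at $s=0.41$. Each increases beyond that point, as one sees by dividing its derivative by $s^4$.

Hence $\Phi(s,1)\le0$ in Range I and $\Phi(s,1)\le1.6$ in Range II. Eq. (15) completes the proof. ∎

The positive roots of $V=0$ and $V=c$ are, respectively,

$$\eta_+=\beta+\sqrt{\beta^2+\frac{4chj}{S}},\qquad \eta_-=\beta+\sqrt{\beta^2+\frac{4ch(j-1)}{S}},\qquad 2\beta=\frac hS(1+2c+2cS)-1.\tag{16}$$

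**Theorem 1.** *Let $\alpha=1$, $1/4\le A\le1/2$ and $CR^2\le1/2$. The star is acceptable if and only if*

$$\eta_-\le\frac{2M}{R-2M}\le\eta_+.$$

*Proof.* Here $S\ge2/3$ and $1/2\le c\le1$. The function $V$ is concave in $\eta$ and equals $cj>c$ at $\eta=0$. So the stated interval is exactly the condition $0\le V\le c$, which is necessary.

Conversely, suppose that $0\le V\le c$. We first show that the parameters lie in Range I. At $\eta=4$,

$$V\le4+3S-\frac{5S}{h}\le4+3S-\frac{70}{33(1-S)}<0.$$

Hence $\eta<4$, that is, $u<4/5$. Next, (8) gives

$$\kappa\ge2.8Z_R^2+\Big(2+\frac2S+\frac3v\Big)Z_R(1-Z_R).$$

Suppose that $\kappa<1.8$, so that $Z_R>0.4$. If $Z_R\ge1/2$, the right side is at least $5Z_R-2.2Z_R^2\ge1.95$. If $Z_R<1/2$, then $S<3/4$, and the right side is at least $5.8Z_R-3Z_R^2>1.84$. Both are contradictions, so $\kappa\ge1.8$.

By (11) and the lemmas, $Z^2\dot T$ is non-decreasing in $s$ and $Z^2\dot D$ is non-increasing. The surface inequalities $\dot T\ge0$ and $\dot D\le0$ therefore hold everywhere. Finally, (6) and $\eta<4$ give $p_t(R)<\rho_s$. ∎

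In particular, every acceptable star in this range has $-5/4\le K<0$. The branch $K>1$ is excluded.

**Table 2.** The acceptable interval of $M/R$, rounded from (16).

| | $CR^2=1/4$ | $CR^2=1/2$ |
|---|---|---|
| $A=1/4$ | $0.231$ to $0.279$ | $0.313$ to $0.345$ |
| $A=1/2$ | $0.309$ to $0.342$ | $0.376$ to $0.395$ |

### 5.3 Compactness

Let $V_1$ denote (7) at $c=\alpha=1$, and let $\eta_1(S)$ be its positive root. Define

$$\eta_*(S)=\min\{\eta_1(S),\,4+4h\}.$$

**Theorem 2.** *Every acceptable star with EoS (3) satisfies $\eta\le\eta_*(S)$. For every density contrast $1<\rho_c/\rho_s\le4$, equality is attained by an acceptable star with $\alpha=1$ and $A=1/2$.*

*Proof.* The bound follows from (10), since $V\le V_1$ when $c\le1$.

For attainment, take $\alpha=1$, $A=1/2$ and $\eta=\eta_*$. The contrast condition is $S\ge S_4=(\sqrt7-1)/4=0.4114\ldots$. Consider

$$V_1\big|_{\eta=4+4h}=j-7S+3-\frac{5S}h+h(3-2S).\tag{17}$$

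By (5), this function decreases on $[S_4,1)$. Its values at $S_4$, $0.456$ and $0.457$ are approximately $0.883$, $0.012$ and $-0.008$. It therefore has a single zero $S_c\in(0.456,0.457)$. Consequently:

- for $S\le S_c$ we have $\eta_*=4+4h$ and $0\le V<0.89$;
- for $S\ge S_c$ we have $\eta_*=\eta_1$ and $V=0$.

These parameters lie in Range II. First, $\eta\le4+4h\le8$ gives $u\le8/9$. For $S\le S_c$ we have $u>0.878$, so $\kappa>1.49$. For $S\ge S_c$ we have $4j>5$, and (8) gives

$$\kappa\ge\frac{\dot d}{d}(3+2S)Z_R\ge\frac{25}3Z_R.$$

If $\kappa<1.49$, then $Z_R>0.189$, which contradicts this inequality.

Lemma 1 now gives $\dot T\ge0$. Theorem 1 covers $S\ge2/3$, so it remains to prove $\dot D\le0$ for $S\le2/3$.

Since $b\ge35-15.5s$, Lemma 2 gives $\Phi\le t[1.6-k(1-t)]$ with $k=7.2$. Thus $\Phi$ can be positive only where $t>7/9$. If $S\le S_c$, this layer has $d<1$ and $s<1/2$, and there we may take $k=10$.

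Put $t_1=1-1.6/k$. In the layer $t\ge t_1$ we have $|ds|=d\,|dt|/(2t\dot d)$. Because $\dot d^{\,2}=1+8d$, we also have $d/\dot d\le\dot d(S)/(8t_1^{1/4})$. Hence

$$\int\max(\Phi,0)\,ds\le I\,\dot d(S),\qquad I=\frac{0.08}{k\,t_1^{1/4}}.$$

In the same layer, convexity of $d$ gives $Z\le Z_R+\delta$ with $\delta=(uS/h)(t_1^{-1/2}-1)$. Integrating (11), we obtain on all of $[S,1]$

$$\frac{Z^2\dot D}{\dot d(S)}\le-(1-V)Z_R^2+I(Z_R+\delta).$$

For $S\le S_c$ we have $1-V>0.11$, $I<0.0084$ and $\delta<0.047$. For $S_c\le S\le2/3$ we have $V=0$, $I<0.012$ and $\delta<0.16$. In both cases the right side is negative for $Z_R\ge1/9$. ∎

**Corollary.** *Every acceptable star has $M/R<4/9$. For $\alpha=1$ it has $M/R<0.441$, and every value in $(0,\,0.4405]$ occurs.*

*Proof.* The function $\eta_*$ is continuous and tends to $0$ as $S\to1$. At $S_4$ it gives $M/R=0.44059\ldots$, which proves the last claim.

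For the upper bounds, insert $1+\eta\le5+4ch$ in (7):

$$V-c\ge c\,[\,j-(1-\alpha)h-1\,]+\frac\eta4\,\Xi,\qquad \Xi=1+\frac{2ch(1-S)-5S}{h}.$$

If $\eta\ge8$, then $ch\ge1$, so $S\le1/4$ and $\Xi>1$. Since $j-h=2S-4S(1-S)/\dot d>-1$, we get $V>c$, contrary to (10).

Now let $\alpha=1$ and $M/R\ge0.441$. Then $\eta>7.47$ and $ch>0.868$, so $S<0.4$.

- If $S\le0.34$, then $\Xi>0.36$ and $j-1\ge-S$.
- If $0.34\le S<0.4$, then $\Xi>-0.105$, $\eta/4<1.928$, $c>0.936$ and $j-1>0.226$.

In either case $V>c$, which is again a contradiction. ∎

### 5.4 Maximum mass

The surface density satisfies $8\pi\rho_sR^2=uv$, and so

$$32\pi\rho_sM^2=vu^3.\tag{18}$$

**Theorem 3.** *Every acceptable star with EoS (3) satisfies*

$$M\le\frac{M_*}{\sqrt{\rho_s}},\qquad M_*^2=\frac{v}{32\pi}\Big(\frac{4+4h}{5+4h}\Big)^3\bigg|_{S=S_c},\qquad 0.1135<M_*<0.1136,$$

*where $S_c$ is the zero of (17) found above. Equality is attained for $\alpha=1$, $A=1/2$, $S=S_c$ and $\eta=\eta_*$.*

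*Proof.* On the curve $\eta=4+4h$ with $0<S\le0.457$, we have $\eta>7.2$ and $\dot h>-2$. Therefore

$$\frac{d\ln(vu^3)}{dS}=\frac2v+\frac{12\dot h}{\eta(1+\eta)}>0.$$

This proves the bound for $S\le S_c$. Evaluating at $S=0.456$ and $S=0.457$ gives the enclosure of $M_*$.

For $S\ge S_c$, we show that $vu^3$ decreases along $\eta=\eta_1$. On a level curve of $vu^3$ we have $d\eta/dS=-2\eta(1+\eta)/(3v)$. Differentiating $V_1$ along such a curve, at a point where $V_1=0$, gives

$$-\frac4\eta\frac{dV_1}{dS}=\frac4\eta\Big(\Lambda j-\dot j-\frac{2j}{3v}\Big)+\Lambda(3+2S)-2-\frac{16j}{3v}-\frac{2(3+2S)}{3v}\,\eta,$$

where

$$\Lambda=\frac{d\ln(S/h)}{dS}=\frac1{S(1-S)}-\frac2{v\dot d}.$$

Since $S>0.456$, we have

$$\Lambda>3.62,\qquad j>1.36,\qquad \dot j<1.66,\qquad \eta<7.22,\qquad j/v\le5/7.$$

The last inequality is equivalent to $2-5S+12S^2-24S^3\le0$. This holds at $S=0.456$, and the cubic is decreasing. The right side of the derivative formula therefore exceeds

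$$1.54+14.16-2-3.81-9.85>0.$$

So $V_1$ decreases along the level curve. Since $\partial V_1/\partial\eta<0$ at its positive root, $vu^3$ decreases along $\eta=\eta_1$. Theorem 2 gives both the bound and its attainment. ∎

The heaviest star has $CR^2\simeq1.19$, $K\simeq-1.62$ and $M/R\simeq0.439$. At $\rho_s=4.6\times10^{14}\,\mathrm{g\,cm^{-3}}$ its mass is about $4.16\,M_\odot$. For comparison, an isotropic Vaidya–Tikekar model gives $3.01\,M_\odot$ at the same surface density [10].

### 5.5 Harrison–Zeldovich–Novikov criterion and radial pulsations

The test $dM/d\rho_c>0$ [14] concerns stars made of the same matter. In [11] it is applied at fixed $R$, which changes the EoS along the sequence. We work instead with the pulsation equation [15,16]. Define

$$W=\rho+p_r,\qquad \sigma=\frac{\Delta}{W},\qquad G=\frac{r\nu'}2,\qquad H=-\frac{rp_r'}{W},\qquad J=4\pi r^2We^{\lambda}.$$

Eq. (2) then reads $2\sigma=G-H$.

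Consider a displacement $\xi(r)$ of frequency $\omega$, with $\xi=O(r)$ at the centre. The EoS and the linearized field equations give

$$\delta m=-4\pi r^2W\xi,\qquad \psi\equiv\frac{\delta p_r}{W}=-\frac{f'(r^2W\xi)'}{r^2W},\qquad \frac{\delta\nu'}2=\frac Jr\Big[\psi-\frac{2G+1}r\,\xi\Big].$$

The radial equation of motion and the free-surface condition become

$$\omega^2e^{\lambda-\nu}\xi=\psi'+\frac Jr\psi-\frac{J(2G+1)}{r^2}\xi-\frac2r\delta\sigma,\qquad \psi(R)=\frac{H\xi}{r}\Big|_R.\tag{19}$$

A stress law for $\delta\sigma$ must be supplied, and stability can depend on this choice [13].

We first use a quasi-local law in the sense of Horvat et al. [17]. At fixed $K$ and fixed EoS, every solution (4) obeys the same relation

$$\sigma=\frac{m}{2(r-2m)}\Big(1+\frac{v(s)f}{\rho}\Big)-\frac{h(s)\,\rho f'}{\rho+f},\qquad s=1-\frac{2m}{\kappa r}.\tag{20}$$

This relation involves only $\rho$ and $m/r$, and does not contain $C$.

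**Theorem 4.** *If (20) also governs the perturbations, then every star of Secs. 3 and 4 has $\omega^2>0$ for all radial modes.*

*Proof.* By (20), $\delta\sigma$ is a linear combination of $\psi$ and $\xi$, with coefficients of order $r^2$ and $r$ at the centre. Thus (19) takes the form

$$\omega^2e^{\lambda-\nu}\xi=\psi'+b_1\psi-b_2\xi$$

with bounded $b_1,b_2$. Put $U=r^2W\xi$, $N=(r^2W)^{-1}\exp\int_0^rb_1\,dr$ and $\mathcal P=f'N$. We obtain the Sturm–Liouville equation

$$-(\mathcal PU')'-Nb_2U=\omega^2Ne^{\lambda-\nu}U,$$

with $RU'=-2hU$ at the surface, since $H(R)=2ch$.

As in the classical turning-point argument [14], differentiating the static family gives a solution with $\omega=0$, which need not satisfy the surface condition. Here it is $U_0=r^3s^2\propto\partial m/\partial C$. It is positive for $r>0$, and $RU_0'/U_0=4S-1$ at the surface.

Multiplying the equation by $U$ and integrating by parts gives

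$$\omega^2\int_0^RNe^{\lambda-\nu}U^2dr=\int_0^R\mathcal PU_0^2\Big[\Big(\frac U{U_0}\Big)'\Big]^2dr+(4S-1+2h)\frac{\mathcal PU^2}{r}\Big|_R.$$

The right side is positive because $4S-1+2h=(1+8S)/v>0$. ∎

### 5.6 Stability with an elastic stress law

The law (20) is phenomenological, so we also consider elastic matter [18]. Its density depends on the radial and tangential stretches $\ell_r,\ell_t$ of each shell, with

$$\frac{\partial\rho}{\partial\ln\ell_r}=-W,\qquad \frac{\partial\rho}{\partial\ln\ell_t}=-2W(1+\sigma).$$

If $p_r=f(\rho)$ holds during the motion, the mixed derivatives of $\int d\rho/W$ show that $\sigma$ is independent of $\ell_r$. Hence

$$\delta\sigma+\xi\sigma'=-\mu\,\xi/r,\tag{21}$$

where $\mu(r)$ is a tangential stiffness. We allow any smooth $\mu\ge0$ with $\mu=O(r^2)$. When $\mu=0$, each shell simply keeps its value of $\sigma$.

**Theorem 5.** *Every acceptable star with $\alpha=1$ and $CR^2\le1/4$ has $\omega^2>0$ for all radial modes, under every law (21) with $\mu\ge0$.*

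*Proof.* **Energy identity.** Put $\varphi=e^\lambda-1$ and

$$\chi=\psi-\frac{H\xi}{r}=-f'\Big[\xi'+\frac{(2-H)\xi}{r}\Big].$$

Eq. (1) gives $rG'=J(2G+1-H)-2G^2+G-\varphi$. Thus (19) becomes

$$\omega^2e^{\lambda-\nu}\xi=\chi'+\frac{J-H/f'}{r}\chi-\frac{\mathcal B-2\mu}{r^2}\xi,\qquad \chi(R)=0,$$

where $\mathcal B=2G^2-G+\varphi+3H-H^2$.

Let $E=\exp\int_0^r(J-H-H/f')\,dr/r$, and let $Y$ be any smooth function with $Y(R)=0$. Multiply the equation by $r^2E\xi$, integrate, and subtract $\int(rEY\xi^2)'dr=0$. The result is

$$\omega^2\int_0^Rr^2Ee^{\lambda-\nu}\xi^2dr=\int_0^RE\Big[\frac{(r\chi+Y\xi)^2}{f'}+(\mathcal R+2\mu)\xi^2\Big]dr,$$

where

$$\mathcal R=-rY'+Y\Big[3-J+H\Big(\frac1{f'}-1\Big)\Big]-\frac{Y^2}{f'}-\mathcal B.$$

It suffices to make $\mathcal R$ positive. We take $\vartheta=\varphi/\eta\in[0,1]$ and $Y=2c(1-\vartheta)$, so that $-rY'=4cs\vartheta(1+\varphi)$.

**Bounds on the parameters.** Put $L=1+\eta$ and $n=\eta/c$. Since $S\ge4/5$, we have $h/S\le0.404$ and $(1+S)h/S\le0.727$. With $j\le1+S$, the condition $V\ge0$ gives

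$$\eta^2+0.596\eta\le1.454\,c\,(2+\eta).$$

Hence $\eta<2.2$, and $n\le2.52$ whenever $\eta\ge4/3$.

At the centre, $\dot T=2\dot P-\kappa(3+P)(1+P)/4\ge0$. This gives $\kappa\le\frac{20}3c(1+t_c)$, where $t_c=d(S)^2/9$. The product $(1-S)(1+t_c)$ decreases in $S$ and is below $0.3$ at $S=4/5$. Therefore $u\le2c$, that is, $n\le2L$.

**Bounds in the interior.** Set

$$x=\frac{s-S}{1-S}=\frac{1-\vartheta}{1+\varphi},\qquad \Pi=\frac Ps.$$

Then $G=\varphi(1+\Pi)/2$, $J=G+s\varphi$ and $1-s\le(1-x)/5$. From $f'\le c$ we get

$$\Pi\le c(1-S)\Big(4+\frac1S\Big)x\le1.05\,cx,\qquad 0\le H\le\frac{10}3c(1-s).$$

From (14) we get

$$\frac c{f'}=\frac2{1+t}\le1+\frac12\ln\frac1t\le1+\frac{5x}{12}.$$

Since $\varphi\Pi<1$, we also have $\mathcal B\le\frac12\varphi(1+\varphi)+\varphi^2\Pi+3H$. Using $f'\le c\le1$, these estimates give

$$\frac{\mathcal R}c\ge\Big(4s-\frac n2\Big)\vartheta(1+\varphi)-1.05\varphi^2x-10(1-s)+2(1-\vartheta)\Big[3-\Big(s+\frac12\Big)\varphi-0.525\varphi x-2(1-\vartheta)\Big(1+\frac{5x}{12}\Big)\Big].$$

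**Positivity.** The right side increases with $s$ when the other symbols are held fixed. We may therefore replace $s$ by $1-(1-x)/5$. With $q=\vartheta/(1-\vartheta)$, this yields

$$\frac{(1+\varphi)\mathcal R}{c}\ge(1-\vartheta)^3\Big(\frac13+c_1q+c_2q^2+c_3q^3\Big),$$

where

$$c_1=10-\frac n2-4.05\eta,\qquad c_2=L(9.2-n-2.6\eta)-1.05\eta^2,\qquad c_3=L^2\Big(3.2-\frac n2\Big)-2L.$$

At $\vartheta=1$ the right side is read as its limit $c_3$.

For $\eta\le4/3$, the bound $n\le2L$ makes all three coefficients positive.

For $4/3\le\eta\le2.2$, the bound $n\le2.52$ gives $c_1\ge-0.17$, $c_2\ge-2.01$ and $c_3\ge5.89$. The cubic is then positive for every $q\ge0$:

- for $q\le0.35$, the constant term exceeds both negative terms together;
- for $0.35\le q\le1$, we have $c_2+c_3q>0$ and $\frac13+c_1q>0$;
- for $q\ge1$, the cubic term exceeds both negative terms together.

Hence $\mathcal R>0$ throughout the star. ∎

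By Table 2, the stars with $A=1/2$, $CR^2=1/4$ and $1/3<M/R\le0.342$ are acceptable. They lie inside the photon sphere $r=3M$ of their exterior, and they are radially stable under both (20) and (21).

## 6 Conclusion

We have determined exactly which Buchdahl–Chaplygin stars are acceptable for $\alpha=1$, $1/4\le A\le1/2$ and $CR^2\le1/2$. This range contains the values of $A$ and $CR^2$ used in [11]. The examples given there have a negative tangential pressure at the surface, and eq. (16) shows which values of $K$ must be used instead.

For all exponents $0\le\alpha\le1$, we have obtained the greatest compactness at each density contrast up to 4 and the sharp maximum mass $M\simeq0.1135\,\rho_s^{-1/2}$. Acceptable stars reach $M/R=0.4405$ but never $4/9$. Every star of the family is radially stable under the quasi-local law that generates it. Acceptable stars with $\alpha=1$ and $CR^2\le1/4$ are also stable under every elastic law (21) with non-negative stiffness.

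Some questions remain open. Outside the range of Theorem 1 we have not described the whole acceptable set, and the supremum of the compactness is enclosed rather than evaluated. The stability results are linear and radial. In particular, we make no claim about the heaviest star under the elastic law.
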